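\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}

\title{The Optimal Ratio for Monotone Submodular Multiple Knapsack\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximizing a monotone submodular function over the subsets of $n$ items that can be packed into bins of arbitrary capacities. The best ratio one can hope for is $1-e^{-1}$, and known algorithms reach $1-e^{-1}-\eps$ in time $n^{\poly(1/\eps)}$. We reduce this time to $n^{O(\log^3(1/\eps))}$, and we attain the ratio $1-e^{-1}$ itself in time $n^{O(\log^3 n)}$. In polynomial time we obtain $1-e^{-1}-o(1)$. The main tool is a rounding of the configuration LP that discards only $O(\log^3 n)$ items, however many items a bin holds. We also show that for the submodular generalized assignment problem the ratio $1-e^{-1}$ requires $2^{n^{\Omega(1)}}$ value queries, which refutes a conjecture of Fairstein, Kulik, Naor, Raz and Shachnai. Whether the exact ratio can be attained for multiple knapsack in polynomial time remains open.
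\end{abstract}

\section{Introduction}

Many packing and allocation problems have objectives with diminishing returns. A function $f:2^I\to\mathbb{R}_{\ge0}$ is \emph{submodular} if the marginal value $f(A\cup\{i\})-f(A)$ of an item $i\notin A$ never increases as $A$ grows. It is \emph{monotone} if all marginal values are non-negative.

For several basic constraints the approximability of such functions is known exactly. The ratio $1-e^{-1}$ is attained in polynomial time for a cardinality constraint~\cite{NWF}, a knapsack constraint~\cite{Svi} and a matroid constraint~\cite{CCPV}. Already for a cardinality constraint, any better constant needs exponentially many value queries~\cite{NW}, and is NP-hard to attain for coverage functions~\cite{Fei}.

In the \emph{multiple knapsack problem} the selected items must be packed into several bins of given capacities. For linear objectives it has a polynomial time approximation scheme~\cite{CK}, and even an efficient one~\cite{Jan}. For submodular objectives, all known algorithms fall short of $1-e^{-1}$ by an error that is expensive to reduce.

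\subsection{Our Results}

An instance $\II$ of the \emph{submodular multiple knapsack problem} (SMKP) has a set $I$ of $n$ items with rational weights $w_i\ge0$, a set $B$ of $m$ bins with rational capacities $W_b\ge 0$, and a value oracle for a monotone submodular $f:2^I\to\mathbb{R}_{\ge0}$. We seek sets $(A_b)_{b\in B}$ with $w(A_b)\le W_b$ that maximize $f(\bigcup_b A_b)$. We write $|\II|$ for the input length. Ratios of randomized algorithms refer to the expected value.

Fairstein, Kulik, Naor, Raz and Shachnai~\cite{FKNRS} gave a randomized $(1-e^{-1}-\eps)$-approximation for every fixed $\eps>0$, and asked whether $\eps$ can be removed. Sun, Zhang and Zhang~\cite{SZZ} obtained the same ratio deterministically. Both algorithms enumerate sets of $\poly(1/\eps)$ items. Fairstein, Kulik and Shachnai~\cite{FKS} extended the ratio to more general constraints, and obtained $1-e^{-1}-O(\log^{-1/4}m)$ for identical bins. We know of no better guarantee. Our main theorem improves the exponent exponentially, and removes $\eps$ in quasi-polynomial time.

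\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12]$, SMKP has a randomized $(1-e^{-1}-\eps)$-approximation with running time $n^{O(\log^3(1/\eps))}\poly(|\II|)$. It also has a randomized $(1-e^{-1})$-approximation with running time $n^{O(\log^3 n)}\poly(|\II|)$.
\end{theorem}

A second algorithm takes $\eps$ out of the exponent of $n$, and so has vanishing error in polynomial time. Here $\tilde O$ hides powers of $\log(1/\eps)$.

\begin{theorem}\label{thm:eff}
For every $\eps\in(0,\frac12]$, SMKP has a randomized $(1-e^{-1}-\eps)$-approximation with running time $2^{\tilde O(\eps^{-3})}\poly(|\II|)$. Hence, for every fixed $\alpha<1/3$, the ratio $1-e^{-1}-O(\log^{-\alpha}n)$ is attained in polynomial time.
\end{theorem}

In the \emph{monotone submodular generalized assignment problem} (SGAP), item $i$ has weight $w_{i,b}$ in bin $b$, each item goes to at most one bin, and $f$ is defined on sets of item--bin pairs. It was conjectured in~\cite{FKNRS} that SGAP has a $(1-e^{-1})$-approximation. This is false in the value oracle model, even if quasi-polynomial time is allowed.

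\begin{theorem}\label{thm:sgap}
There is a constant $\alpha>0$ such that, for infinitely many $n$, no randomized algorithm with at most $2^{n^\alpha}$ value queries is a $(1-e^{-1})$-approximation on SGAP instances with $n$ items and at most $n$ bins. This holds even if each item fits into only one bin.
\end{theorem}

\subsection{Tools and Techniques}

Let $\upsilon$ be the largest value of a single item. Partial enumeration~\cite{KMN,Svi,FKNRS} turns a guarantee of the form $(1-e^{-1})\OPT-R\upsilon$ into the ratio $1-e^{-1}$, at the price of a factor $n^{O(R)}$ in time. As in~\cite{FKS}, continuous greedy can be run over the configuration LP. What matters is therefore the \emph{number of items} lost in rounding. The roundings of Karmarkar and Karp~\cite{KK} and of Hoberg and Rothvoss~\cite{HR} lose few \emph{bins}, but one bin may hold most of the items.

Our new ingredient is to cut the bins instead. We cut each configuration, at item boundaries, into pieces whose lengths are within the weight of two items of a power of two. We round only the positions of the cuts, and then keep halving the pieces. Two pieces of the same scale have almost the same length, so a mismatch between them costs the weight of a constant number of items, however large the pieces are. Each rounding step is iterated LP rounding in the style of~\cite{KK,BF}, applied to prefix sums as in~\cite{EPR}. Grouping items into containers is central to~\cite{HR}, where it serves to reduce the number of bins.

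To replace $\log n$ by $\log(1/\eps)$ we use shifting~\cite{FL}, with an eviction step similar to that of~\cite{FKNRS}, and we remove one overflowing item per bin as in~\cite{ST}. Theorem~\ref{thm:eff} also guesses marginal values in place of items, an idea due to Badanidiyuru and Vondr\'ak~\cite{BV} and developed by Ene and Nguyen~\cite{EN}. Theorem~\ref{thm:sgap} composes hidden-set functions of the kind used in~\cite{NW,Von}.

\section{Preliminaries}

Logarithms are to base $2$, unless written $\ln$. We may assume that $n\ge2$, that $f(\emptyset)=0$, that every item fits into some bin, and that $m\le n$ (keep the $n$ largest bins). Let $\upsilon=\max_i f(\{i\})$, so $\upsilon\le\OPT$. We may assume $\upsilon>0$. We write $f_A(S)=f(A\cup S)-f(A)$.

Our relaxations use copies of items, called \emph{elements}. An element has the weight of its item. For a set $E$ of elements and $A\subseteq E$, let $g(A)$ be the value of $f$ on the items that have a copy in $A$. Then $g$ is monotone and submodular, and any packing of elements into $B$ gives a solution of the same value.

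The \emph{multilinear extension} $G(y)$, for $y\in[0,1]^E$, is the expected value of $g$ on a set containing each $e$ independently with probability $y_e$. We use the following standard facts~\cite{CCPV}.
\begin{enumerate}
\item[(F1)] $\partial_eG(y)$ is the expectation of a marginal value in $[0,\upsilon]$. So $\poly(1/\eta)$ samples estimate it to within $\eta\upsilon$ with probability $1-\eta$. All second derivatives of $G$ lie in $[-\upsilon,0]$.
\item[(F2)] $\sum_{e\in O}\partial_eG(y)\ge g(O)-G(y)$ for all $O\subseteq E$.
\item[(F3)] Given $y$ in the polytope of a matroid, pipage rounding finds in polynomial time a random independent set $A$ with $\E[g(A)]\ge G(y)$. In particular, for a laminar family $\mathcal P$ we may require $|A\cap P|\le\lceil y(P)\rceil$ for all $P\in\mathcal P$.
\end{enumerate}

\begin{claim}\label{cl:sample}
If a random set $A'\subseteq A$ contains each element of $A$ with probability at least $1-p$, then $\E[g(A')]\ge(1-p)g(A)$.
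\end{claim}
\begin{proof}
Order $A$, and let $\mu_e\ge0$ be the marginal value of $e$ with respect to its predecessors in $A$. Then $g(A)=\sum_{e\in A}\mu_e$, and $g(A')\ge\sum_{e\in A'}\mu_e$ by submodularity.
\end{proof}

\begin{definition}
A \emph{configuration} of bin $b$ is a multiset of items (or elements) of total weight at most $W_b$. A \emph{fractional packing} gives each bin an explicitly listed probability distribution over its configurations. The \emph{coverage} $\cov(i)$ is the expected number of occurrences of $i$, summed over all bins. The fractional packing \emph{covers} $S$ if $\cov(i)\ge1$ for all $i\in S$.
\end{definition}

\section{The Approximation Algorithms}

Our algorithms rest on the following statement about packings, which we prove in Section~\ref{sec:pack}.

\begin{lemma}\label{lem:pack}
There are a constant $c_0$ and a deterministic polynomial time algorithm with the following property. Given $s\ge2$, a set $S$ of at most $s$ items, at most $s$ bins, and a fractional packing that covers $S$, it packs all of $S$ except at most $\lceil c_0\log^3s\rceil$ items.
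\end{lemma}

In Section~\ref{sec:round} we deduce an additive guarantee.

\begin{lemma}\label{lem:add}
There is a constant $c_1>0$ such that, for every $\eps\in(0,\frac12]$, one can find in time $\poly(|\II|,1/\eps)$ a solution of SMKP with expected value at least
$(1-e^{-1}-\eps)\OPT-c_1\log^3(1/\eps)\cdot\upsilon$.
\end{lemma}

We combine it with partial enumeration, using the residual instances of~\cite{FKNRS}.

\begin{algo}\label{alg:main}
Let $\xi=\lceil6c_1\log^3(1/\eps)\rceil$. For each feasible assignment $(A_b)_{b\in B}$ of at most $\xi$ items, with $A=\bigcup_bA_b$, do the following.
\begin{enumerate}
\item Form the \emph{residual instance}. Its items are those $i\notin A$ with $f_A(\{i\})\le f(A)/\xi$, its capacities are $W_b-w(A_b)$, and its objective is $f_A$.
\item Solve it by Lemma~\ref{lem:add}, and add the result to $(A_b)_{b\in B}$.
\end{enumerate}
Output the best of these solutions.
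\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $(nm+1)^\xi$ assignments, which gives the running time. Fix an optimal solution with disjoint sets. If it has at most $\xi$ items, it is enumerated. Otherwise order its items greedily, each time taking one of largest marginal value, and consider the iteration in which $A$ consists of the first $\xi$ items, placed in their optimal bins.

The marginal value of any later item with respect to $A$ is at most each of the first $\xi$ greedy marginals, and hence at most $f(A)/\xi$. So the rest of the optimal solution is feasible for the residual instance, where it has value $\OPT-f(A)$. As $e^{-1}-\frac16>\frac15$, the expected value in this iteration is at least
\[
f(A)+(1-e^{-1}-\eps)\bigl(\OPT-f(A)\bigr)-\frac{f(A)}6\ \ge\ (1-e^{-1}-\eps)\OPT+\frac{f(A)}5 .
\]
This proves the first assertion. The first greedy item has value at least $\OPT/n$, so $f(A)\ge\OPT/n$. Taking $\eps=1/(5n)$ proves the second.
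\end{proof}

\subsection{Packing a Covered Set}\label{sec:pack}

We start with the rounding step, which preserves all prefix counts up to a small error.

\begin{lemma}\label{lem:select}
Suppose each bin has a distribution over \emph{options}, with at most $N$ options in total, where $N\ge2$. An option is a list of \emph{objects}, each having a class and a size. Objects of class $c$ cost $\kappa_c\in(0,D]$, and every option has total cost at most $D$. Let $\bar Z_c(t)$ be the expected number of objects of class $c$ and size at least $t$, summed over the bins. In polynomial time one can select one option per bin so that the corresponding counts $Z_c(t)$ satisfy
\[
|Z_c(t)-\bar Z_c(t)|\le 18D\log N/\kappa_c\qquad\text{for all $c$ and $t$.}
\]
\end{lemma}
\begin{proof}
We modify the probabilities in rounds. The \emph{mass} of an object is the current probability of its option. An option is \emph{open} if its probability lies in $(0,1)$. Suppose $N'>0$ options are open. They belong to at most $N'/2$ bins.

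For each class $c$, sort the objects of the open options by non-increasing size. Cut this list into consecutive \emph{full groups} of $\lceil4D/\kappa_c\rceil\le5D/\kappa_c$ objects, and a shorter remainder. A full group costs at least $4D$, so there are at most $N'/4$ full groups over all classes.

Consider the non-negative vectors on the open options that preserve the total probability of each bin and the total mass of each full group. They form a non-empty polytope defined by at most $3N'/4$ equations. Move to a vertex; then at most $3N'/4$ options remain open.

The objects of class $c$ and size at least $t$ in the sorted list consist of full groups and fewer than $5D/\kappa_c$ further objects. Their total mass therefore changes by at most $5D/\kappa_c$. After at most $1+\log_{4/3}N\le3.5\log N$ rounds no option is open.
\end{proof}

Next we bound the \emph{weight} that is left unpacked.

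\begin{lemma}\label{lem:weight}
In the setting of Lemma~\ref{lem:pack}, suppose that all items of $S$ weigh at most $u>0$. Then one can pack, in polynomial time, all of $S$ except a set of total weight $O(u\log^3s)$.
\end{lemma}
\begin{proof}
Scale so that $u=1$. Discard the items of weight at most $1/s$, which weigh at most $1$ in total, and delete from the configurations all items that are not in the remaining set $S$. If some bin has capacity at least $s$, it holds all of $S$. So assume that all capacities are below $s$.

We repeatedly cut bins into smaller bins of the same total capacity. A packing into the new bins is a packing into the old ones. We maintain a fractional packing into the current bins, and track its \emph{deficit}
\[
\Delta=\sum_{i\in S}w_i\max\{0,\,1-\cov(i)\},
\]
which is initially $0$. There will never be more than $s^2$ bins. Before each step we reduce each distribution to at most $s+1$ configurations without changing the coverages, by Carath\'eodory's theorem. Thus Lemma~\ref{lem:select} always applies with $N=s^2(s+1)$.

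Every new bin is labelled with a \emph{level} $j\ge2$. A bin of level $j\ge3$ has capacity in $[2^j-2,2^j+2]$, and a bin of level $2$ has capacity in $[0,6]$. Capacities of the same level differ by at most $6$.

\medskip\noindent\textbf{Pieces.}
Take a bin of capacity $W$ and \emph{nominal cuts} $0=t_0\le t_1\le\dots\le t_k=W$. Given a configuration, lay its items side by side on $[0,W]$, starting at $0$. Move each cut that lies in the interior of an item to the left end of that item. This splits $[0,W]$ into $k$ intervals, the \emph{pieces} of the configuration. Each item lies within one piece, and the length of the $h$-th piece differs from $t_h-t_{h-1}$ by less than $1$. We use two kinds of nominal cuts.
\begin{itemize}
\item For an original bin, write $W=\sum_{j\in J}2^j+\rho$ with $J\subseteq\{2,3,\dots\}$ and $0\le\rho<4$, and use the summands as nominal lengths. The piece for $2^j$ gets level $j$, and the piece for $\rho$ gets level $2$.
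\item A bin of level $j\ge3$ is cut at its midpoint. Both pieces have length within $2$ of $2^{j-1}$, and get level $j-1$.
\end{itemize}
In both cases the lengths lie in the ranges of their levels, and the levels do not depend on the configuration.

\medskip\noindent\textbf{A cutting step.}
Suppose we cut a set of bins, each into at most $d$ pieces, and $q$ levels occur among the pieces. We show that this increases $\Delta$ by only $O(dq\log s)$.

Apply Lemma~\ref{lem:select} with the configurations as options and their pieces as objects. The class of a piece is its level, its size is its length, its cost is $1$, and $D=d$. Cut each bin into new bins according to the pieces of its selected configuration. The counts have error at most $r=\lceil18d\log N\rceil$. It remains to give distributions to the new bins.

Fix a level, and let $\ell_1\ge\dots\ge\ell_M$ be the capacities of its newly created bins. Give each piece of this level, in every configuration of the bins being cut, a mass equal to the probability of that configuration. Since levels do not depend on the configuration, the total mass is exactly $M$. Arrange these masses along $[0,M]$ in non-increasing order of piece length.

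For $h\le M-r$, give the $h$-th new bin the segment $[h-1+r,h+r]$. That is, the bin receives the contents of each piece with probability equal to the overlap of that piece with the segment. These contents fit. Indeed, if a piece of length $t$ has positive overlap, then $\bar Z(t)>h-1+r$. Hence $Z(t)\ge h$, which means $\ell_h\ge t$.

The remaining $\min\{r,M\}$ new bins receive the unit segments of $[0,\min\{r,M\}]$. Here the contents of a piece may exceed the capacity, but by at most $6$. Delete items one at a time until they fit. This deletes weight at most $7$ per configuration, and no other coverage is lost. So $\Delta$ grows by at most $7r$ per level, as required.

\medskip\noindent\textbf{The schedule.}
First cut all original bins in one step. Here $d,q\le1+\log s$, so $\Delta$ grows by $O(\log^3s)$. Then, for $j=\lfloor\log s\rfloor$ down to $3$, cut all bins of level $j$. These steps have $d=2$ and $q=1$, and add $O(\log^2s)$ in total. An original bin yields at most $s/4+1\le s$ bins. At the end all capacities are at most $6$, and $\Delta=O(\log^3s)$.

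\medskip\noindent\textbf{Placing the items.}
For $0\le c\le\log s$, let class $c$ consist of the items with weight in $(2^{-c-1},2^{-c}]$. Apply Lemma~\ref{lem:select} once more. Now the objects are the occurrences of items in configurations, sizes are weights, $\kappa_c=2^{-c}$ and $D=12$. Regard the objects in the selected configurations as empty places.

Let $\delta_c$ be the sum of $\max\{0,1-\cov(i)\}$ over class $c$, and let $\lambda_c=\lceil\delta_c+216\cdot2^c\log N\rceil$. At least $k-\lambda_c$ places of class $c$ are large enough for the $k$-th heaviest item of that class. So we discard the $\lambda_c$ heaviest items of the class and match the others to places in sorted order. The discarded weight is at most
\[
\sum_c2^{-c}\lambda_c\le2\Delta+O(\log^2s)=O(\log^3s).
\]
All linear systems used have integer coefficients of size $\poly(s)$, and there are $O(\log^2s)$ rounds. Hence all numbers keep polynomial encoding length.
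\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $Q=O(\log^3s)$ be an integer such that Lemma~\ref{lem:weight} leaves out weight at most $Qu$. We may assume $|S|>3Q+1$. Call the $3Q+1$ heaviest items \emph{dummies}, and let $u$ be the smallest weight of a dummy. If $u=0$, all other items can be put into any bin.

Otherwise lower the weight of every dummy to $u$, which keeps the fractional packing valid, and apply Lemma~\ref{lem:weight}. At most $Q$ dummies are left out. Removing the packed dummies thus creates at least $2Q+1$ holes of size $u$. The other unpacked items weigh at most $u$ each and at most $Qu$ in total. First Fit places them in the holes, since it leaves at most one used hole half full or less. Only the dummies are lost.
\end{proof}

\subsection{Solving the Relaxation and Rounding}\label{sec:round}

We run continuous greedy in phases. Let each bin $b$ own a set $E_b\subseteq E$ of elements, with these sets disjoint, and let $E'=\bigcup_bE_b$. Call $O\subseteq E'$ \emph{admissible} if $w(O\cap E_b)\le W_b$ for all $b$.

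\begin{lemma}\label{lem:phase}
Let $\tau\in(0,1]$ and $\eta\in(0,1)$, and let $y\in[0,1]^E$ satisfy $y_e\le1-\tau$ on $E'$. In time polynomial in the input length and $1/\eta$, one can find a fractional packing in which bin $b$ uses only subsets of $E_b$, with the following property. If $z$ is its coverage vector and $y'=y+\tau z$, then with probability at least $1-\eta$, every admissible $O$ satisfies
\[
G(y')-G(y)\ge\tau\Bigl(\sum_{e\in O}\partial_eG(y')-\eta\upsilon\Bigr).
\]
\end{lemma}
\begin{proof}
Make $M=\lceil2|E|^2/\eta\rceil$ steps, and let $\eta'=\eta/(6|E|)$. At the current point $x$, estimate all partial derivatives to within $\eta'\upsilon$, using enough samples that all estimates in all steps are accurate with probability $1-\eta$. With the estimates as profits, find a $(1-\eta')$-approximate knapsack solution in each $E_b$~\cite{IK}. Let $\chi$ be the indicator vector of their union, and move to $x+\frac\tau M\chi$.

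We have $\nabla G(x)\cdot\chi\ge\sum_{e\in O}\partial_eG(x)-3|E|\eta'\upsilon$. By (F1), the step gains at least $\frac\tau M(\nabla G(x)\cdot\chi-|E|^2\upsilon/M)$, and $\partial_eG(x)\ge\partial_eG(y')$. Summing over the steps gives the inequality. The distribution of a bin is uniform over its $M$ knapsack solutions.
\end{proof}

We will use $T=\lceil1/\eps\rceil$ phases, producing $0=y^0,y^1,\dots,y^T$. For $\Gamma\ge0$,
\begin{equation}\label{eq:rec}
G(y^t)-G(y^{t-1})\ge\tfrac1T\bigl(\Gamma-G(y^t)\bigr)\ \text{ for all }t
\quad\Longrightarrow\quad G(y^T)\ge(1-e^{-1}-\eps)\Gamma,
\end{equation}
because $\Gamma-G(y^T)\le(1+1/T)^{-T}\Gamma$ and $(1+1/T)^{-T}\le e^{-1}+1/T$.

We turn to rounding. For a set $K$ of bins, order $E_K=\bigcup_{b\in K}E_b$ by non-increasing weight. A set $A\subseteq E_K$ \emph{respects} $y$ if $|A\cap P|\le\lceil y(P)\rceil$ for every prefix $P$ of $E_K$. From now on an element may be packed into any bin, not only its owner.

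\begin{claim}\label{cl:cover}
Let $y$ be the coverage vector of a fractional packing of $E_K$ into $K$, and let $A$ respect $y$. In polynomial time one can find a fractional packing into $K$ that covers all of $A$ except its first element.
\end{claim}
\begin{proof}
Write $A=\{a_0,\dots,a_k\}$ in order. Arrange the elements of $E_K$ in order along the real line from $0$, with $e$ occupying an interval $[\alpha_e,\alpha_e+y_e)$. The prefix $P$ ending at $a_h$ has $y(P)>h$. So for $h\ge1$, every element meeting $[h-1,h)$ is at least as heavy as $a_h$.

Draw $\zeta\in[0,1)$ uniformly. In the configurations, replace $e$ by $a_h$ if $\alpha_e+\zeta y_e\in[h-1,h)$ with $1\le h\le k$, and delete $e$ if there is no such $h$. No weight increases, each $a_h$ with $h\ge1$ gets coverage $1$, and $\zeta$ has only polynomially many distinct effects.
\end{proof}

Assume $\eps\le1/10$, and set
\[
H=\lceil c_2\eps^{-3}\rceil,\qquad R=\lceil c_0\log^3H\rceil+1,\qquad L=\lceil R/\eps\rceil,
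\]
where the constant $c_2$ is so large that $H\ge R+L/\eps$. Then $R=O(\log^3(1/\eps))$ and $L=\tilde O(1/\eps)$. Sort the bins by non-increasing capacity, and cut the list into \emph{blocks} $K_1,K_2,\dots$ of $L$ bins; the last block may be smaller.

A \emph{near-packing} of a set $A$ into a block consists of a set $X\subseteq A$ of at most $R$ \emph{leftovers}, and a random packing of a subset of $A\setminus X$ into the block that contains each element of $A\setminus X$ with probability at least $1-\eps$.

\begin{lemma}\label{lem:block}
If $K$ is a block and $y,A$ are as in Claim~\ref{cl:cover}, then a near-packing of $A$ into $K$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $S$ be $A$ without its first element. As $S$ is covered, $w(S)\le\sum_{b\in K}W_b$. Let $S^+$ consist of the $H$ heaviest elements of $S$, or all of $S$ if $|S|\le H$. Apply Lemma~\ref{lem:pack} to $S^+$ with $s=H$. The unpacked elements and the first element of $A$ form $X$. If $S=S^+$ we are done.

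Otherwise add the elements of $S\setminus S^+$ one by one, each to a bin whose load does not yet exceed its capacity. Such a bin exists by the bound on $w(S)$. From each overloaded bin remove the last element added. The packing is now feasible, and at most $L$ elements were removed, none heavier than any element of $S^+$. Choose $L$ of the packed elements of $S^+$ uniformly at random, discard them, and put the removed elements in their places. Each is chosen with probability at most $L/(H-R)\le\eps$.
\end{proof}

\begin{lemma}\label{lem:join}
Suppose we have near-packings of disjoint sets $A_j$ into the blocks $K_j$, with leftovers $X_j$, and every element of $X_j$ fits into some bin of $K_j$. Then we can find a solution of expected value at least $(1-2\eps)\,g\bigl(\bigcup_jA_j\setminus X_1\bigr)$.
\end{lemma}
\begin{proof}
In each block $K_j$ but the last, empty $R$ of the $L$ bins, chosen uniformly at random. Put the elements of $X_{j+1}$ into them, one per bin. They fit because the bins are sorted. Since $R/L\le\eps$, every element outside $X_1$ is packed with probability at least $1-2\eps$. Apply Claim~\ref{cl:sample}.
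\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Let $E_b$ contain one copy of each item that fits into $b$, and let $E=E'$. An optimal solution gives an admissible $O$ with $g(O)=\OPT$. Apply Lemma~\ref{lem:phase} $T$ times, with $\tau=1/T$ and $\eta=\eps/T$. By (F2), with probability at least $1-\eps$ the hypothesis of~\eqref{eq:rec} holds for $\Gamma=(1-\eps)\OPT$. The final vector $y$ is the coverage vector of the average of the $T$ fractional packings.

The prefixes of the sets $E_{K_j}$ form a laminar family. By (F3) we obtain a set $A$ with $\E[g(A)]\ge\E[G(y)]$ such that every $A\cap E_{K_j}$ respects $y$. Lemmas~\ref{lem:block} and~\ref{lem:join} give a solution of expected value at least
\[
(1-2\eps)\E[g(A)]-R\upsilon\ \ge\ (1-e^{-1}-5\eps)\OPT-R\upsilon .
\]
Replacing $\eps$ by $\eps/5$ completes the proof.
\end{proof}

\subsection{Vanishing Error in Polynomial Time}

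The only additive loss above is $X_1$. We now treat the first block differently, so that it has no leftovers.

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
It suffices to obtain the ratio $1-e^{-1}-O(\eps)$ for $\eps\le1/10$. Keep $T$, $L$ and the blocks, and let $H_1=\lceil(L+3)/\eps\rceil=\tilde O(\eps^{-2})$. To \emph{guess} a quantity means to try all its possible values. We abandon branches that fail or end in an infeasible solution, and output the best solution found. We analyze the branch in which all guesses are correct.

\medskip\noindent\textbf{The elements.}
Fix an optimal solution with disjoint sets. Let $o_1,\dots,o_h$ be the $H_1$ heaviest items that it packs into $K_1$, or all of them if there are fewer. Let $O_0$ be its other items in $K_1$. Let $\theta$ be the least weight among $o_1,\dots,o_h$, and let $\sigma=\lceil w(O_0)/\theta\rceil\le n$. (Put $\theta=0$ if $h=0$, and $\sigma=0$ if $\theta=0$.) We guess $h$, $\theta$, $\sigma$ and the bin of each $o_j$. The elements are as follows.
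\begin{itemize}
\item For $1\le j\le h$, \emph{slot} $j$ has a copy of each item of weight at least $\theta$.
\item If $h=H_1$, a \emph{virtual bin} of capacity $\sigma\theta$ owns a copy of each item of weight at most $\theta$.
\item Each bin outside $K_1$ owns a copy of each item that fits into it.
\end{itemize}
The optimal solution corresponds to the copies $e_j$ of $o_j$ in slot $j$, together with a set that is admissible for the virtual bin and the bins outside $K_1$.

\medskip\noindent\textbf{The fractional solution.}
Let $\gamma=\eps\upsilon/H_1$. Each of the $T$ phases first treats the slots in turn. For slot $j$, compute estimates $p_e\in[0,\upsilon]$ of the current partial derivatives, to within $\gamma$. Guess $k=\lfloor p_{e_j}/\gamma\rfloor$, take the lightest $e$ in the slot with $p_e\ge k\gamma$, and raise $y_e$ by $1/T$. Since $e_j$ is a candidate, $\theta\le w_e\le w_{o_j}$. By multilinearity, $G$ gains at least $\frac1T(\partial_{e_j}G-3\gamma)$. The phase ends by applying Lemma~\ref{lem:phase} to the virtual bin and the bins outside $K_1$, with $\tau=1/T$ and $\eta=\eps/T$.

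Partial derivatives only decrease during a phase. So by (F2), the hypothesis of~\eqref{eq:rec} holds with $\Gamma=(1-4\eps)\OPT$, provided all estimates are accurate. With polynomially many samples this has probability at least $1-2\eps$.

\medskip\noindent\textbf{Rounding.}
By (F3) we obtain a set $A$ with $\E[g(A)]\ge\E[G(y)]$ that has at most one element in each slot, and respects $y$ in the virtual bin and in each block $K_j$ with $j\ge2$. These blocks are handled by Lemma~\ref{lem:block}.

In $K_1$, reserve for slot $j$, in the guessed bin of $o_j$, a space equal to the largest weight chosen for that slot. Put the element of $A$ from slot $j$ there, if there is one. Each reserved space has size in $[\theta,w_{o_j}]$. So the reservations fit, and they leave total capacity at least $w(O_0)$. If $h<H_1$, the block is done.

Otherwise let $A_0$ be the part of $A$ in the virtual bin. By Claim~\ref{cl:cover}, $w(A_0)\le(\sigma+1)\theta\le w(O_0)+2\theta$. Add the elements of $A_0$ one by one to bins of $K_1$ that are not yet overloaded, counting reserved space as load, for as long as possible. The elements that remain weigh at most $2\theta$ in total, so First Fit packs them into three holes of size $\theta$. Remove the last element from each overloaded bin; these need at most $L$ more holes. We create the holes by vacating $L+3$ of the $H_1$ reserved spaces, chosen uniformly at random. This is a near-packing with $X_1=\emptyset$. Lemma~\ref{lem:join} now gives expected value at least $(1-e^{-1}-O(\eps))\OPT$.

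The number of branches is $O\bigl(n^2H_1L^{H_1}(H_1/\eps+1)^{H_1T}\bigr)=2^{\tilde O(\eps^{-3})}n^2$, and each takes time $\poly(|\II|,1/\eps)$. For the second assertion take $\eps=\min\{\frac12,\log^{-\alpha}n\}$.
\end{proof}

\section{A Lower Bound for Generalized Assignment}

We prove Theorem~\ref{thm:sgap}. The objective is a sum of two functions. The first is hard to approximate beyond $1-e^{-1}$, and penalizes bins that are not exactly full. The second penalizes bins that take all their items from one class. The weights force every bin to incur one of the two penalties.

For $0<\delta<1/2$ and $x,y,t\ge0$ define
\[
\phi_\delta(x)=\begin{cases}e^{-x}&x\le\delta,\\ e^{-\delta}\max\{0,1+\delta-x\}&x>\delta,\end{cases}
\qquad
\begin{aligned}
\psi_\delta(x,y)&=\min\{1-\delta,\ 1-\phi_\delta(x)e^{-y}\},\\
\psi^0_\delta(t)&=\min\{1-\delta,\ 1-e^{-t}\}.
\end{aligned}
\]

\begin{claim}\label{cl:psi}
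\begin{enumerate}
\item If $x,y$ are non-negative monotone submodular set functions, so is $\psi_\delta(x,y)$.
\item If $x\le\delta$ or $x+y\ge\ln(1/\delta)$, then $\psi_\delta(x,y)=\psi^0_\delta(x+y)$.
\item $\psi_\delta(1,0)=1-\delta$ and $\psi_\delta(1-\delta,0)\ge1-2\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
The function $\phi_\delta$ is convex, non-increasing and non-negative, and $\phi_\delta(x)\le e^{-x}$. So $\phi_\delta(x(\cdot))$ and $e^{-y(\cdot)}$ are non-negative, non-increasing and supermodular, and hence so is their product. Truncation preserves monotone submodularity, which gives the first part. The others follow by substitution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sgap}]
Let $\delta=1/20$ and $D=200$, and let $k$ be large. Choose distinct primes $k_1,\dots,k_D\in[k,2k]$, and set
\[
\omega=1/(k_1\cdots k_D),\qquad\lambda=\omega/10,\qquad m=k/\omega,\qquad M=3/\lambda^2 .
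\]
There are $m$ bins of capacity $1$. For each bin $b$ and each $c\in\{1,\dots,D\}$ there is a \emph{class} $I_{b,c}$ of $Mk_c$ items, of weight $1/k_c$ in bin $b$ and weight $2$ elsewhere. Thus $m\le n=k^{O(1)}$. We identify an item with the pair formed by it and its own bin. The objective ignores all other pairs, and $w$ denotes weights in own bins.

Split $I_{b,c}$ into $k_c$ groups of $M$ items, and let $O_{b,c}$ contain one uniformly random item of each group. Let $O^*=\bigcup_{b,c}O_{b,c}$. For each bin choose a uniformly random class $c_b$. All choices are independent. Define $f=P+\omega Q$, where
\begin{align*}
P(S)&=\psi_\lambda\bigl(w(S\cap O^*)/m,\ w(S\setminus O^*)/m\bigr),\\
q_{b,c}(S)&=\psi_\delta\bigl(w(S\cap O_{b,c}),\ w(S\cap I_{b,c}\setminus O_{b,c})\bigr),\\
Q(S)&=\psi_\delta\Bigl(\frac1m\sum_bq_{b,c_b}(S),\ \frac1m\sum_b\sum_{c\ne c_b}q_{b,c}(S)\Bigr).
\end{align*}
By Claim~\ref{cl:psi}, $f$ is non-negative, monotone and submodular. The feasible set $\bigcup_bO_{b,c_b}$ shows that, for every outcome,
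\[
\OPT\ge1-\lambda+\omega(1-2\delta)=1+0.8\,\omega .
\]

Define $P^0$, $q^0_{b,c}$, $Q^0$ and $f^0$ by replacing each $\psi(x,y)$ with $\psi^0(x+y)$. These functions do not depend on the random choices. We claim that $\Pr[f(S)\ne f^0(S)]\le e^{-\Omega(k)}$ for every fixed $S$. We use the Chernoff bound in the following form: a sum of independent variables in $[0,a]$, with mean at most $\mu/3$, exceeds $\mu$ with probability at most $e^{-\mu/(3a)}$. By part 2 of Claim~\ref{cl:psi}, we need only consider evaluations with $x+y<\ln(1/\delta)<3$, or with $x+y<\ln(1/\lambda)$ in the case of $P$.
\begin{itemize}
\item In $P$, the argument $x$ has mean at most $\ln(1/\lambda)/M\le\lambda/3$, and terms at most $1/(km)$.
\item In $q_{b,c}$, it has mean at most $3/M\le\delta/3$, and terms at most $1/k$.
\item In $Q$, with $q^0$ in place of $q$, it has mean at most $3/D\le\delta/3$, and terms at most $1/m$.
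\end{itemize}
A union bound over these $k^{O(1)}$ events proves the claim.

Next let $S$ be feasible, and let $\beta$ be the fraction of bins that hold items from more than one class. The load $\sum_cn_c/k_c$ of a bin is a multiple of $\omega$. It can equal $1$ only if $k_c$ divides $n_c$ for all $c$, and then only one class is present. So a mixed bin has load at most $1-\omega$, and
\[
P^0(S)\le1-e^{-1+\beta\omega}\le1-e^{-1}-\beta\omega/e .
\]
The sum $\sum_cq^0_{b,c}(S)$ is at most $1$ for a mixed bin, and at most $1-e^{-1}$ for any other bin. Hence
\[
Q^0(S)\le1-e^{-(1-1/e)-\beta/e}\le0.47+\beta/e .
\]
Together these give $f^0(S)\le1-e^{-1}+0.47\,\omega$.

Take an algorithm with at most $2^{\sqrt k}$ queries, and fix its random bits. Consider its queries and its output when run on $f^0$. With probability $1-e^{-\Omega(k)}$, the functions $f$ and $f^0$ agree on all these sets, and then the run on $f$ is the same. As $f\le2$ and $\omega=k^{-O(1)}$, the expected value of the output is at most
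\[
1-e^{-1}+0.47\,\omega+2e^{-\Omega(k)}<(1-e^{-1})(1+0.8\,\omega)
\]
for large $k$. So the ratio is below $1-e^{-1}$ on some instance. Since $n=k^{O(1)}$, the theorem follows.
\end{proof}

\section{Discussion}

We have attained the optimal ratio for SMKP in quasi-polynomial time, and the optimal ratio up to $o(1)$ in polynomial time. We have not obtained a polynomial time $(1-e^{-1})$-approximation, which is the question posed in~\cite{FKNRS}. Also, unlike the algorithm of~\cite{SZZ}, ours are randomized.

By the proof of Theorem~\ref{thm:main}, the question would be settled by Lemma~\ref{lem:add} with additive loss $O(\upsilon)$. This cannot come from improving Lemma~\ref{lem:pack} alone. A recent preprint~\cite{OAI} constructs, for every $c$, a bin packing instance whose configuration LP has an integer value $k$ but which needs more than $k+c$ bins. Its items are covered by a fractional packing into $k$ bins, yet every packing into $k$ bins omits more than $c$ of them. Thus the loss in Lemma~\ref{lem:pack} cannot be a constant.

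For SGAP, the gap below $1-e^{-1}$ in Theorem~\ref{thm:sgap} is only inverse polynomial. It leaves open whether SGAP has a $(1-e^{-1}-\eps)$-approximation for every fixed $\eps>0$.

\end{document}
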